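\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\dv}{\operatorname{div}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sh}{\mathcal{S}}

\title{Large smooth solutions to the two-dimensional viscous shallow water equations without symmetry: no singularity before drying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the two-dimensional viscous shallow water equations with the trace-free viscous stress used in geophysical fluid dynamics. For smooth periodic data of arbitrary size and with no symmetry, we prove that the solution stays smooth as long as the depth stays bounded away from zero. We then exclude drying in two regimes, and obtain global smooth solutions for arbitrary initial data when the viscosity is large, and for arbitrary Reynolds number when the mean depth is large. The system has neither a constant shear viscosity nor a Bresch--Desjardins entropy. The proofs rest instead on an exact conservation law for $\dv u+\nu\Delta\log\rho$.
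\end{abstract}

\section{Introduction}

The isentropic compressible Navier--Stokes equations with density-dependent viscosities are
\begin{equation}\label{cns}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+a\nabla\rho^\gamma
=\dv\big(2\mu\rho^\alpha\mathcal{D}u+\lambda\rho^\alpha\dv u\,\mathbb{I}\big),
\end{cases}
\end{equation}
where $\rho$ is the density, $u$ is the velocity and $\mathcal{D}u=\frac12(\nabla u+(\nabla u)^\top)$. This paper concerns the two-dimensional case with $\alpha=1$, $\gamma=2$ and zero bulk viscosity, $\mu+\lambda=0$:
\begin{equation}\label{sw}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\frac g2\nabla\rho^2=\nu\dv(\rho\,\Sh u),
\end{cases}
\qquad \Sh u\triangleq 2\mathcal{D}u-\dv u\,\mathbb{I}.
\end{equation}
These are the viscous shallow water equations, with depth $\rho$, gravity $g>0$ and viscosity $\nu>0$, in the form used for atmospheric and oceanic flows by Sch\"ar--Smith \cite{SS} and Shchepetkin--O'Brien \cite{SO}. They also describe the isentropic flow of a planar monatomic gas whose viscosity is proportional to the temperature. We work on $\T=\R^2/\mathbb{Z}^2$ with initial data
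\begin{equation}\label{data}
(\rho,u)|_{t=0}=(\rho_0,u_0)\in C^\infty(\T),\qquad \rho_0>0.
\end{equation}

When the shear viscosity is constant, global smooth solutions near an equilibrium go back to Matsumura--Nishida \cite{MN}. In two dimensions, Vaigant--Kazhikhov \cite{VK} allowed arbitrary data when the second viscosity is $\rho^\beta$ with $\beta>3$. Their condition has been lowered to $\beta>4/3$ \cite{HL}, and recently to $\beta\ge1$ \cite{FJLL,FHL}. This theory uses the effective viscous flux, and the constancy of the shear viscosity is essential to it.

When both viscosities depend on the density, the main tool is the entropy of Bresch--Desjardins \cite{BD}, which requires $\lambda=2(\alpha-1)\mu$. It yields global weak solutions \cite{LX,VY}. Global smooth solutions with arbitrary data are known under symmetry. See Huang--Meng--Zhang \cite{HMZ} and Chen--Zhang--Zhu \cite{CZZ} for radial flows, and Huang--Lei--Meng \cite{HLM} for radial flows with swirl. K.~Li \cite{KL} treated planar radial flows for all $\mu+\lambda\ge0$ and $\frac12\le\alpha\le1$, which includes \eqref{sw}. Symmetry can be dropped if a capillarity term is added \cite{HMZK}.

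Without symmetry or capillarity, the known global results for \eqref{cns} with $\alpha>0$ are perturbative; see for instance \cite{Haspot,XZ}. Following Yu \cite{Yu}, Huang--Li--Zhang \cite{HLZ} obtained global strong solutions in $\R^3$ when the far-field density $\bar\rho$ is large, for $\alpha>1$ and a range of $\gamma$. There the kinematic viscosity, of order $\bar\rho^{\alpha-1}$, is large and $\rho/\bar\rho$ is close to one. For general data the known continuation criteria involve derivatives of the solution. For example, the criterion of Li--Pan--Zhu \cite{LPZ} for shallow water involves $\int\|\mathcal{D}u\|_{L^\infty}dt$. In one dimension, by contrast, Constantin--Drivas--Nguyen--Pasqualotto \cite{CDNP} showed that a smooth solution can break down only by forming a vacuum.

This leaves two basic questions. How can a large multi-dimensional solution break down? Are there global solutions for general data whose viscosity varies by a large factor? We answer both for \eqref{sw}.

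Throughout, $\int f\,dx=\int_{\T}f\,dx$, $L^p=L^p(\T)$, $H^s=H^s(\T)$ and $f_\pm=\max\{\pm f,0\}$. We write $\dot f=f_t+u\cdot\nabla f$ for the material derivative, $B_r(x)$ for a disc, and $\bar\rho=\int\rho_0\,dx$ for the mean depth. The problem \eqref{sw}--\eqref{data} has a unique maximal smooth solution with positive depth, defined on an interval $[0,T^*)$.

Our main result says that drying is the only possible singularity.

\begin{theorem}\label{th1}
Let $g,\nu>0$ and let $(\rho_0,u_0)$ be any data satisfying \eqref{data}. Then either $T^*=\infty$, or
\begin{equation}
\liminf_{t\to T^*}\ \min_{x\in\T}\rho(x,t)=0.
\end{equation}
\end{theorem}

The next two results rule out drying. In the first, the ratio $\max\rho_0/\min\rho_0$ is arbitrary.

\begin{theorem}\label{th2}
Let $g>0$ and let $(\rho_0,u_0)$ be any data satisfying \eqref{data}. There are positive constants $\nu_0$ and $C$, depending only on $g$, $\min\rho_0$, $\|\rho_0\|_{C^2}$ and $\|u_0\|_{C^1}$, such that for every $\nu\ge\nu_0$ the problem \eqref{sw}--\eqref{data} has a unique global smooth solution, and
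\begin{equation}
C^{-1}\le\rho\le C\quad\text{on }\T\times[0,\infty).
\end{equation}
\end{theorem}

In the second, the Reynolds number is arbitrary.

\begin{theorem}\label{th3}
Let $g,\nu,N>0$. There is a constant $\Lambda_0=\Lambda_0(g,\nu,N)$ such that if the data \eqref{data} satisfy
\begin{equation}\label{deep}
\|u_0\|_{H^1}\le N,\qquad \|\rho_0-\bar\rho\|_{H^2}\le N\bar\rho^{1/2},\qquad \bar\rho\ge\Lambda_0,
\end{equation}
then the problem \eqref{sw}--\eqref{data} has a unique global smooth solution, and $\frac23\bar\rho\le\rho\le\frac43\bar\rho$.
\end{theorem}

\begin{remark}
Theorem \ref{th1} assumes no upper bound on the depth and no bound on the velocity or on any derivative. So a layer that stays wet cannot implode or develop a discontinuity, however large the data are. To our knowledge, no result of this kind was known without symmetry for \eqref{cns} with $\alpha>0$ in more than one dimension. The theorem persists with a Coriolis force and a smooth bottom topography; see Remark \ref{rot}.
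\end{remark}

\begin{remark}
Theorem \ref{th2} is the counterpart of the result of Deng--Zhang--Zhao \cite{DZZ} for constant viscosities. It is not a perturbation of a constant state. Over times of order $\nu$ the depth, and with it the viscosity, changes by an amount that does not decrease as $\nu\to\infty$.
\end{remark}

\begin{remark}
Theorem \ref{th3} is a two-dimensional version of the theorem of \cite{HLZ} at the endpoint $\alpha=1$, where a large density no longer lowers the Reynolds number. For constant viscosities, a related result was obtained by Danchin \cite{Danchin} through the low Mach number limit.
\end{remark}

\begin{remark}
We do not decide whether drying can occur, so global regularity for all data at a fixed viscosity remains open. Our method needs the trace-free stress. It does not cover the stress $2\nu\rho\mathcal{D}u$ of \cite{BD}.
\end{remark}

We now explain the main ideas. The starting point is that $\kappa=\dv u+\nu\Delta\log\rho$ satisfies
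\begin{equation}\label{law0}
\kappa_t+\dv(\kappa u)+g\Delta\rho=2\det\nabla u.
\end{equation}
No second or third derivative of $u$ appears as a source. The reason is geometric. The metric $\rho|dx|^2$ has Gauss curvature $-\Delta\log\rho/(2\rho)$, and its rate of change along the flow is exactly $\rho\,\Sh u$. So the momentum equation prescribes the variation of the curvature. For radial flows, the integral of \eqref{law0} over a disc is the weighted effective velocity equation of \cite{KL}. A law of the same form, with a convolution in place of $\Delta\log\rho$, is used for the Euler alignment system \cite{HT}.

If $\rho$ is bounded below, the energy controls $\det\nabla u$ in $L^1$, and \eqref{law0} shows that $\kappa_+$ cannot concentrate. The difficulty is $\kappa_-$, which is fed by the part $g\rho|\nabla\log\rho|^2$ of $g\Delta\rho$. In the $L^2$ estimate this term has the same scaling as the damping, so the constants decide the outcome. Take $\nu=1$. The potential energy limits the mass of $\kappa_-$ in a small disc to about $2\pi$. A trilinear inequality, proved with Melnikov's symmetrization \cite{Melnikov}, shows that the damping wins as long as the local mass is below $64\pi/27$. Since $64/27>2$, the estimate closes for data of any size.

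Section \ref{s2} contains the local theory and the inequalities we need. Section \ref{s3} establishes the a priori estimates, and Section \ref{s4} proves the three theorems.

\section{Preliminaries}\label{s2}

We first normalize the problem. Replacing $(\rho,u)$ by $(\rho/\bar\rho,u/\nu)(x,t/\nu)$ turns $\nu$ into $1$ and $g$ into
\begin{equation}\label{G}
G\triangleq g\bar\rho/\nu^2,
\end{equation}
and gives $\int\rho\,dx=1$. From now on $(\rho,u)$ and $(\rho_0,u_0)$ are the normalized quantities. Put $\phi=\log\rho$. Since $\dv\Sh u=\Delta u$, the system becomes
\begin{equation}\label{sys}
\dot\phi=-\dv u,\qquad \dot u=\Delta u+\Sh u\,\nabla\phi-G\nabla\rho.
\end{equation}

The following local result is classical; see \cite{Nash,VH}.

\begin{lemma}[Local existence]\label{local}
For smooth data, \eqref{sys} has a unique maximal smooth solution on $\T\times[0,T^*)$. If $T^*<\infty$, then $\|(\phi,u)(t)\|_{H^s}$ is unbounded on $[0,T^*)$ for some integer $s\ge3$.
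\end{lemma}

We use the Gagliardo--Nirenberg inequalities freely. In particular, if $\int f\,dx=0$, then
\begin{equation}\label{GN}
\begin{gathered}
\|f\|_{L^4}^2\le C\|f\|_{L^2}\|\nabla f\|_{L^2},\qquad
\|f\|_{L^\infty}^2\le C\|f\|_{L^2}\|\Delta f\|_{L^2},\\
\|\nabla f\|_{L^4}^2\le C\|f\|_{L^\infty}\|\Delta f\|_{L^2}.
\end{gathered}
\end{equation}

\begin{lemma}[Continuation]\label{cont}
If $T^*<\infty$, then $\|\phi(t)\|_{H^2}+\|u(t)\|_{H^1}$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Suppose that it is bounded. Then $u_t-\Delta u=f$ with
\[
|f|\le C(|u|+|\nabla\phi|)(1+|\nabla u|),
\]
and the first factor is bounded in $L^p$ for every $p<\infty$. So $f$ is bounded in $L^{3/2}$. Duhamel's formula and the estimate $\|\nabla e^{t\Delta}\|_{L^p\to L^q}\le Ct^{-\frac12-\frac1p+\frac1q}$ show that $\nabla u$ is bounded in $L^4$. Then $f$ is bounded in $L^3$, and the same argument bounds $\nabla u$ in $L^\infty$.

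Let $s\ge3$. Since $\phi$ and $\nabla u$ are bounded, interpolation gives, for $1\le j\le s$ and any $\varepsilon>0$,
\[
\big\||\nabla^j\phi||\nabla^{s+1-j}u|\big\|_{L^2}
\le C\|\phi\|_{H^s}^{j/s}\|\nabla^{s+1}u\|_{L^2}^{1-j/s}
\le\varepsilon\|\nabla^{s+1}u\|_{L^2}+C_\varepsilon\|\phi\|_{H^s}.
\]
Both $[\nabla^s,u\cdot\nabla]\phi$ and $\nabla^{s-1}(\Sh u\,\nabla\phi)$ are sums of such products. Moreover, $\|u\cdot\nabla u\|_{H^{s-1}}\le C\|u\|_{H^s}$ and $\|\nabla\rho\|_{H^{s-1}}\le C\|\phi\|_{H^s}$. The energy estimate of order $s$ for \eqref{sys} therefore reads
\[
\frac{d}{dt}\|\nabla^s(\phi,u)\|_{L^2}^2+\|\nabla^{s+1}u\|_{L^2}^2\le C\big(1+\|\nabla^s(\phi,u)\|_{L^2}^2\big).
\]
This contradicts Lemma \ref{local}.
\end{proof}

Next we recall a weighted elliptic estimate. Here $f_B$ denotes the average of $f$ over $B$.

\begin{lemma}\label{CF}
Let $w>0$ be periodic, and suppose that $w_B\,(w^{-1})_B\le A$ for every disc $B\subset\R^2$. Then every smooth periodic $f$ satisfies
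\begin{equation}
\int w|\nabla^2f|^2dx\le C(A)\int w\big(|\Delta f|^2+|\nabla f|^2+f^2\big)dx.
\end{equation}
\end{lemma}

Indeed, $w$ is a Muckenhoupt $A_2$ weight, so $\nabla^2\Delta^{-1}$ is bounded on $L^2(\R^2,w\,dx)$ with norm depending only on $A$ \cite{CF}. One applies this to the product of $f$ with a cutoff function that equals one on a period cell.

The value of the constant in the next inequality matters.

\begin{lemma}[Trilinear inequality]\label{tri}
Let $f\in C_c^\infty(\R^2)$ be real-valued, and let $v=\frac{x}{2\pi|x|^2}*f$. Then
\begin{equation}
\left|\int_{\R^2}f|v|^2dx\right|\le\frac{27}{64\pi}\|f\|_{L^1(\R^2)}\|f\|_{L^2(\R^2)}^2.
\end{equation}
\end{lemma}

\begin{proof}
We start from the absolutely convergent integral
\[
\int_{\R^2}f|v|^2dx=\frac1{4\pi^2}\iiint
\frac{(x_1-x_2)\cdot(x_1-x_3)}{|x_1-x_2|^2|x_1-x_3|^2}\prod_{i=1}^3f(x_i)\,dx_i.
\]
Let $a_1,a_2,a_3$ be the sides of the triangle $x_1x_2x_3$, let $r$ be its circumradius, and put $\Sigma=a_1^2+a_2^2+a_3^2$. As in \cite{Melnikov}, we replace the kernel by its average over permutations of the three points. By the law of cosines and Heron's formula, this average is
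\[
\frac{2(a_1^2a_2^2+a_2^2a_3^2+a_3^2a_1^2)-(a_1^4+a_2^4+a_3^4)}{6a_1^2a_2^2a_3^2}=\frac1{6r^2}.
\]
If $x_c$ is the centroid, then for every $y\in\R^2$,
\begin{equation}\label{centroid}
\sum_{i=1}^3|y-x_i|^2=3|y-x_c|^2+\frac\Sigma3.
\end{equation}
Taking for $y$ the circumcenter gives $\Sigma\le9r^2$. So the averaged kernel lies between $0$ and $3/(2\Sigma)$.

Let $p_t$ be the heat kernel of $\R^2$. By \eqref{centroid},
\[
\int_0^\infty\!\!\int_{\R^2}\prod_{i=1}^3p_t(y-x_i)\,dy\,dt
=\int_0^\infty\frac{e^{-\Sigma/(12t)}}{48\pi^2t^2}\,dt=\frac1{4\pi^2\Sigma}.
\]
Hence, with $U=p_t*|f|$,
\[
\left|\int_{\R^2}f|v|^2dx\right|\le\frac32\int_0^\infty\!\!\int_{\R^2}U^3\,dy\,dt.
\]
The isoperimetric inequality $4\pi\|F\|_{L^2(\R^2)}^2\le\|\nabla F\|_{L^1(\R^2)}^2$, applied to $F=U^{3/2}$, gives
\[
\int_{\R^2}U^3dy\le\frac9{16\pi}\|f\|_{L^1(\R^2)}\|\nabla U\|_{L^2(\R^2)}^2.
\]
Since $\int_0^\infty\|\nabla U\|_{L^2(\R^2)}^2dt=\frac12\|f\|_{L^2(\R^2)}^2$, the lemma follows.
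\end{proof}

Finally, let $\Gamma$ be the Green function of $\Delta$ on $\T$, normalized by $\max\Gamma=0$. If $f$ has mean zero, then $\Gamma*f$ has mean zero and $\Delta(\Gamma*f)=f$. The function $\Gamma(x)-\frac1{2\pi}\log|x|$ is smooth for $|x|\le\frac12$, and $|\nabla\Gamma(x)|\le C/\operatorname{dist}(x,\mathbb{Z}^2)$.

\section{A priori estimates}\label{s3}

In this section $T>0$ is fixed and $(\rho,u)$ is a smooth solution of \eqref{sys} on $\T\times[0,T]$. Define
\begin{gather}
\kappa\triangleq\dv u+\Delta\phi,\qquad
\mathcal{E}_\rho(t)\triangleq\int\frac{\kappa^2}{\rho}\,dx,\qquad
\mathcal{E}_u(t)\triangleq\int\frac{|\nabla u|^2}{\rho}\,dx,\\
\label{E0}
E_0\triangleq\frac12\int\big(\rho_0|u_0|^2+G(\rho_0-1)^2\big)dx,\qquad
R\triangleq\Big(1+\frac{2E_0}{G}\Big)^{1/2},
\end{gather}
and set $\mathcal{E}\triangleq1+\mathcal{E}_\rho+\mathcal{E}_u$. The goal of the section is the following proposition.

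\begin{proposition}\label{pr}
Let $\delta,L,M>0$, and let $G+E_0+R+\mathcal{E}(0)\le M$. Suppose that for all $t\in[0,T]$,
\begin{equation}\label{hyp}
\rho\ge\delta,\qquad \int(\kappa-L\rho)_+\,dx\le\frac1{10}.
\end{equation}
Then there is a constant $C$ depending only on $\delta$, $L$ and $M$ such that
\begin{equation}\label{concl}
\sup_{0\le t\le T}\big(\|\rho\|_{L^\infty}+\|\phi\|_{H^2}+\|u\|_{H^1}\big)\le C.
\end{equation}
\end{proposition}

In this section, $C$ and $c$ are positive constants depending only on $\delta,L,M$. In particular, they are uniform as $T\to\infty$ and as $G\to0$.

We begin with the energy.

\begin{lemma}\label{energy}
If $\rho\ge\delta$ on $\T\times[0,T]$, then
\begin{equation}\label{ee}
\|\rho\|_{L^2}\le R,\quad \|\rho-1\|_{L^2}^2\le\frac{2E_0}{G},\quad
\|u\|_{L^2}^2\le\frac{2E_0}\delta,\quad
\int_0^T\|\nabla u\|_{L^2}^2dt\le\frac{E_0}\delta.
\end{equation}
\end{lemma}

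\begin{proof}
The matrix $\Sh u$ is symmetric and trace-free, so $\Sh u:\nabla u=\frac12|\Sh u|^2$. Testing the momentum equation with $u$ gives
\[
\frac{d}{dt}\int\big(\rho|u|^2+G(\rho-1)^2\big)dx+\int\rho|\Sh u|^2dx=0.
\]
To conclude, note that $\int|\Sh u|^2dx=-2\int u\cdot\dv\Sh u\,dx=2\|\nabla u\|_{L^2}^2$ and $\int\rho\,dx=1$.
\end{proof}

Next we derive the conservation law.

\begin{lemma}\label{lawlem}
Every smooth solution of \eqref{sys} satisfies
\begin{equation}\label{law}
\kappa_t+\dv(\kappa u)+G\Delta\rho=2\det\nabla u.
\end{equation}
Consequently, $K\triangleq\kappa/\rho$ satisfies
\begin{equation}\label{K}
\dot K+G\rho K=\frac{2\det\nabla u}{\rho}+G\dv u-G|\nabla\phi|^2,
\end{equation}
and
\begin{equation}\label{Yid}
\frac12\mathcal{E}_\rho'=-G\int\kappa\big(\Delta\phi+|\nabla\phi|^2\big)dx+2\int\frac{\kappa\det\nabla u}{\rho}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
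We have
\begin{align*}
\Delta(u\cdot\nabla\phi)&=u\cdot\nabla\Delta\phi+2\mathcal{D}u:\nabla^2\phi+\Delta u\cdot\nabla\phi\\
&=\dv(u\Delta\phi)+\Sh u:\nabla^2\phi+\dv\Sh u\cdot\nabla\phi.
\end{align*}
So the Laplacian of the first equation in \eqref{sys} is
\[
(\Delta\phi)_t+\dv(u\Delta\phi)=-\Delta\dv u-\dv(\Sh u\,\nabla\phi).
\]
In two dimensions $\dv(u\cdot\nabla u)=\dv(u\dv u)-2\det\nabla u$. So the divergence of the second equation is
\[
(\dv u)_t+\dv(u\dv u)=\Delta\dv u+\dv(\Sh u\,\nabla\phi)+2\det\nabla u-G\Delta\rho.
\]
The sum of these two identities is \eqref{law}. Next, \eqref{K} follows from $\kappa_t+\dv(\kappa u)=\rho\dot K$ and $\Delta\rho=\rho(\Delta\phi+|\nabla\phi|^2)$. Finally, $\frac12\mathcal{E}_\rho'=\int\kappa\dot K\,dx$ gives \eqref{Yid}.
\end{proof}

For the rest of the section we assume the hypotheses of Proposition \ref{pr}. The next three lemmas concern a fixed time. Since $\int\kappa\,dx=0$, \eqref{hyp} gives
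\begin{equation}\label{L1}
\|\kappa\|_{L^1}=2\int\kappa_+dx\le2L+1.
\end{equation}
We decompose
\begin{equation}\label{dec}
\phi-\int\phi\,dx=\psi-\Phi,\qquad \psi\triangleq\Gamma*\kappa,\qquad \Phi\triangleq\Gamma*\dv u.
\end{equation}
By the Sobolev and Calder\'on--Zygmund inequalities, \eqref{ee} and \eqref{L1},
\begin{equation}\label{pot}
\begin{gathered}
\|\nabla\psi\|_{L^4}^2\le C\|\kappa\|_{L^{4/3}}^2\le C\|\kappa\|_{L^2},\\
\|\nabla\Phi\|_{L^2}\le C,\qquad
\|\nabla\Phi\|_{L^4}^4\le C\|u\|_{L^4}^4\le C\big(1+\|\nabla u\|_{L^2}^2\big).
\end{gathered}
\end{equation}

The potential energy limits how much of $\kappa$ can lie in a small disc.

\begin{lemma}\label{mass}
There is $r_1\in(0,\frac18]$, depending only on $\delta,L,M$, such that
\begin{equation}\label{loc}
\int_{B_{r_1}(z)}|\kappa|\,dx\le2\pi+\frac12\qquad\text{for all }z\in\T.
\end{equation}
\end{lemma}

\begin{proof}
All discs are centered at $z$. By \eqref{hyp} and \eqref{ee}, we can fix $r_0\le\frac18$, depending only on $L$ and $M$, such that
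\[
\int_{B_{r_0}}\kappa_+dx\le\frac1{10}+LR\sqrt\pi\,r_0\le\frac15.
\]
Suppose that $\int_{B_r}|\kappa|\,dx>2\pi+\frac12$ for some $r\le r_0/2$. It suffices to show that $r\ge c$. For $r\le s\le r_0$ we have
\[
\int_{B_s}\kappa\,dx=2\int_{B_s}\kappa_+dx-\int_{B_s}|\kappa|\,dx\le-2\pi-\frac1{10}.
\]
Let $m(s)$ be the average of $\phi$ over $\partial B_s$. Then
\[
2\pi s\,m'(s)=\int_{B_s}(\kappa-\dv u)\,dx\le-2\pi-\frac1{10}+\int_{\partial B_s}|u|\,dS.
\]
Divide by $2\pi s$ and integrate up to $r_0$. Since $m(r_0)\ge\log\delta$, the Cauchy--Schwarz and Young inequalities give
\[
m(s)\ge\log\delta+\Big(1+\frac1{20\pi}\Big)\log\frac{r_0}s-\|u\|_{L^2}\Big(\log\frac{r_0}s\Big)^{1/2}
\ge\frac{101}{100}\log\frac1s-C.
\]
By Jensen's inequality,
\[
R^2\ge\int_{B_{2r}\setminus B_r}\rho^2dx\ge\int_r^{2r}2\pi s\,e^{2m(s)}ds\ge c\,r^{-1/50}.
\]
Hence $r\ge c$.
\end{proof}

As a first consequence, the cubic term in \eqref{Yid} is smaller than the damping.

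\begin{lemma}\label{cubic}
It holds that
\begin{equation}\label{cub}
\left|\int\kappa|\nabla\phi|^2dx\right|\le\frac{19}{20}\|\kappa\|_{L^2}^2+C\big(1+\|\nabla u\|_{L^2}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose a nonzero $\chi\in C_c^\infty(B_{r_1}(0))$ with $0\le\chi\le1$ and $\int\chi^2dx\le1.01\int\chi^3dx$. Put $\chi_z=\chi(\cdot-z)$. Regard $f_z=\chi_z\kappa$ as a function on $\R^2$ supported in $B_{r_1}(z)$, and let $v_z=\frac{x}{2\pi|x|^2}*f_z$. For $x\in B_{r_1}(z)$,
\begin{align*}
\chi_z(x)\nabla\psi(x)-v_z(x)
={}&\int\big(\chi_z(x)-\chi_z(y)\big)\nabla\Gamma(x-y)\kappa(y)\,dy\\
&+\int_{B_{r_1}(z)}\Big(\nabla\Gamma(x-y)-\frac{x-y}{2\pi|x-y|^2}\Big)f_z(y)\,dy.
\end{align*}
Both kernels are bounded, so $|\chi_z\nabla\psi-v_z|\le C$ on $B_{r_1}(z)$ by \eqref{L1}. Since $\frac{27}{64\pi}(2\pi+\frac12)<0.92$, Lemmas \ref{tri} and \ref{mass} yield
\[
\left|\int\chi_z^3\kappa|\nabla\psi|^2dx\right|\le0.92\int\chi_z^2\kappa^2dx+C\int|\kappa|(1+|\nabla\psi|)\,dx.
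\]
By \eqref{pot}, the last integral is at most $C+\|\kappa\|_{L^{4/3}}\|\nabla\psi\|_{L^4}\le C+C\|\kappa\|_{L^2}$. Integrating over $z\in\T$ and dividing by $\int\chi^3dx$, we get
\[
\left|\int\kappa|\nabla\psi|^2dx\right|\le0.93\|\kappa\|_{L^2}^2+C\|\kappa\|_{L^2}+C\le0.94\|\kappa\|_{L^2}^2+C.
\]
Finally, by \eqref{dec} and \eqref{pot},
\begin{align*}
\left|\int\kappa\big(|\nabla\phi|^2-|\nabla\psi|^2\big)dx\right|
&\le C\|\kappa\|_{L^2}^{3/2}\|\nabla\Phi\|_{L^4}+\|\kappa\|_{L^2}\|\nabla\Phi\|_{L^4}^2\\
&\le0.01\|\kappa\|_{L^2}^2+C\big(1+\|\nabla u\|_{L^2}^2\big).
\end{align*}
The last two estimates give \eqref{cub}.
\end{proof}

As a second consequence, elliptic estimates hold with the weight $\rho^{-1}$, although we do not yet have an upper bound for $\rho$. Set
\[
I\triangleq\Big(\int\frac{|\nabla u|^4}\rho\,dx\Big)^{1/2},\qquad
J\triangleq\Big(\int\frac{|\nabla\phi|^4}\rho\,dx\Big)^{1/2},\qquad
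D\triangleq\int\frac{|\nabla^2u|^2}\rho\,dx.
\]

\begin{lemma}\label{weight}
It holds that
\begin{equation}\label{IJ}
J\le C\mathcal{E}^{1/2},\qquad
I\le C\|\nabla u\|_{L^2}D^{1/2}+C\|\nabla u\|_{L^2}^2\,\mathcal{E}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\rho_B(\rho^{-1})_B\le C$ for every disc $B$. Let $s$ be its radius. If $s\ge r_1/2$, this follows from $\rho\ge\delta$ and $\int\rho\,dx=1$.

Let $s<r_1/2$. We follow an argument of Brezis--Merle \cite{BM}. The part of $\kappa$ outside $2B$ contributes to $\psi$ a function whose gradient on $B$ is at most $C\|\kappa\|_{L^1}/s$. So there is a number $b$ such that
\[
|\psi(x)-b|\le C+\frac1{2\pi}\int_{2B}\log\frac{3s}{|x-y|}\,|\kappa(y)|\,dy,\qquad x\in B.
\]
By \eqref{loc}, $\frac32\cdot\frac1{2\pi}\int_{2B}|\kappa|\,dy\le\frac53$. Jensen's inequality for the probability measure $\sigma$ proportional to $|\kappa|\,dy$ on $2B$ gives
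\[
e^{\frac32|\psi(x)-b|}\le C\int_{2B}\Big(\frac{3s}{|x-y|}\Big)^{5/3}d\sigma(y).
\]
(If $\kappa=0$ on $2B$, the left-hand side is simply bounded.) Hence $(e^{\frac32|\psi-b|})_B\le C$. Trudinger's inequality and $\|\nabla\Phi\|_{L^2}\le C$ give $(e^{3|\Phi-\Phi_B|})_B\le C$. By \eqref{dec} and H\"older's inequality, $(e^{|\phi-b'|})_B\le C$ for some number $b'$. This proves the claim.

Integration by parts gives
\[
J^2=\int\rho^{-1}\dv\big(|\nabla\phi|^2\nabla\phi\big)dx\le CJ\Big(\int\rho^{-1}|\nabla^2\phi|^2dx\Big)^{1/2}.
\]
Since $\rho\ge\delta$, we have $\rho^{-1}\phi^2\le C$ and $\int\rho^{-1}|\nabla\phi|^2dx\le CJ$. Lemma \ref{CF} with $w=\rho^{-1}$ and $f=\phi$ now yields $J^2\le C(\mathcal{E}+J)$. This is the first estimate.

For the second, apply the embedding $W^{1,1}\subset L^2$ to $\rho^{-1/2}|\nabla u|^2$. Because
\begin{equation}\label{mix}
\int\rho^{-1}|\nabla u|^2|\nabla\phi|^2dx\le IJ,
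\end{equation}
we obtain
\[
I\le C\|\nabla u\|_{L^2}\big(D^{1/2}+(IJ)^{1/2}+\|\nabla u\|_{L^2}\big).
\]
Young's inequality and the bound for $J$ complete the proof.
\end{proof}

We turn to the evolution of the two functionals.

\begin{lemma}\label{evol}
It holds that
\begin{align}
\label{Y}
\mathcal{E}_\rho'+\frac G{20}\|\kappa\|_{L^2}^2&\le2I\mathcal{E}^{1/2}+CG\big(1+\|\nabla u\|_{L^2}^2\big),\\
\label{Z}
\mathcal{E}_u'+\frac12D&\le CI\mathcal{E}^{1/2}+CG^2\big(\|\kappa\|_{L^2}+\|\nabla u\|_{L^2}\big).
\end{align}
\end{lemma}

\begin{proof}
In \eqref{Yid} we substitute $\Delta\phi=\kappa-\dv u$, and we use \eqref{cub} and $2|\det\nabla u|\le|\nabla u|^2$. This gives
\[
\frac12\mathcal{E}_\rho'+\frac G{20}\|\kappa\|_{L^2}^2\le G\int\kappa\dv u\,dx+I\mathcal{E}_\rho^{1/2}+CG\big(1+\|\nabla u\|_{L^2}^2\big),
\]
and \eqref{Y} follows from Young's inequality.

Next, the continuity equation gives
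\[
\mathcal{E}_u'\le2\int\rho^{-1}\nabla u:\nabla\dot u\,dx+C\int\rho^{-1}|\nabla u|^3dx.
\]
The last integral is at most $I\mathcal{E}_u^{1/2}$. By \eqref{sys} and \eqref{mix}, the first term equals
\begin{align*}
&-2\int\rho^{-1}\big(\Delta u-(\nabla\phi\cdot\nabla)u\big)\cdot\big(\Delta u+\Sh u\,\nabla\phi-G\rho\nabla\phi\big)dx\\
&\qquad\le-\int\rho^{-1}|\Delta u|^2dx+CIJ+CG^2\int\rho|\nabla\phi|^2dx.
\end{align*}
Two integrations by parts and \eqref{mix} show that
\[
D\le\int\rho^{-1}|\Delta u|^2dx+C\int\rho^{-1}|\nabla\phi||\nabla u||\nabla^2u|\,dx
\le\int\rho^{-1}|\Delta u|^2dx+\frac12D+CIJ.
\]
Moreover,
\[
\int\rho|\nabla\phi|^2dx=-\int\rho\Delta\phi\,dx\le R\big(\|\kappa\|_{L^2}+\|\dv u\|_{L^2}\big).
\]
Together with $J\le C\mathcal{E}^{1/2}$, these estimates give \eqref{Z}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr}]
By \eqref{IJ}, $I\mathcal{E}^{1/2}\le\varepsilon D+C_\varepsilon\|\nabla u\|_{L^2}^2\mathcal{E}$ for every $\varepsilon>0$. We add \eqref{Y} and \eqref{Z} and use $G\le M$ to get
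\[
\mathcal{E}'+\frac G{40}\|\kappa\|_{L^2}^2\le C\|\nabla u\|_{L^2}^2\,\mathcal{E}+CG.
\]
Since $\delta\mathcal{E}\le\delta+\|\kappa\|_{L^2}^2+\|\nabla u\|_{L^2}^2$, it follows that
\begin{equation}\label{gron}
\mathcal{E}'+\frac{\delta G}{40}\mathcal{E}\le C\|\nabla u\|_{L^2}^2\,\mathcal{E}+CG.
\end{equation}
Gronwall's inequality and \eqref{ee} give $\mathcal{E}\le C$ on $[0,T]$.

It remains to bound $\rho$ from above. By \eqref{IJ}, $\|\nabla\rho^{-1/4}\|_{L^4}\le C$, so $\rho^{-1/4}$ is bounded in $C^{1/2}$. Let $h=\min_x\rho^{-1/4}\le1$. Then $\rho\ge(2h)^{-4}$ on a disc of radius $ch^2$, and so
\[
R^2\ge ch^{-4}=c\|\rho\|_{L^\infty}.
\]
With $\rho$ bounded above, $\mathcal{E}\le C$ controls $\|\nabla u\|_{L^2}$ and $\|\Delta\phi\|_{L^2}$. This proves \eqref{concl}.
\end{proof}

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{s4}

We first verify the second condition in \eqref{hyp}. Here we use the sign of the last term in \eqref{K}.

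\begin{lemma}\label{lag}
Let $0<T_1\le T^*$, and suppose that $\rho\ge\delta>0$ on $\T\times[0,T_1)$.
\begin{enumerate}
\item[(i)] If $T_1<\infty$, there is $L>0$ such that $\int(\kappa-L\rho)_+dx\le\frac1{10}$ for all $t<T_1$.
\item[(ii)] If $L>0$ and $\kappa\le L\rho$ at $t=0$, then for all $t<T_1$,
\begin{equation}\label{small}
\int(\kappa-L\rho)_+dx\le\delta^{-1}\big(E_0+R\sqrt{GE_0}\big).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X(y,t)$ be the flow of $u$. It carries the measure $\rho_0\,dy$ to $\rho\,dx$. Put $F=\rho^{-1}|\nabla u|^2+G|\dv u|$. By \eqref{K}, $\dot K+G\rho K\le F$, and hence
\begin{equation}\label{traj}
K(X(y,t),t)\le K_+(y,0)+\int_0^te^{-G\delta(t-s)}F(X(y,s),s)\,ds.
\end{equation}
Since $\|\dv u\|_{L^2}\le\|\nabla u\|_{L^2}$,
\begin{equation}\label{F}
\int F(X(y,s),s)\rho_0(y)\,dy=\int\rho F\,dx\le\|\nabla u\|_{L^2}^2+GR\|\nabla u\|_{L^2}.
\end{equation}

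If $T_1<\infty$, then by \eqref{ee} and \eqref{F} the function
\[
K^*(y)\triangleq K_+(y,0)+\int_0^{T_1}F(X(y,s),s)\,ds
\]
belongs to $L^1(\rho_0\,dy)$. For every $t<T_1$,
\[
\int(\kappa-L\rho)_+dx=\int(K-L)_+\rho\,dx\le\int(K^*-L)_+\rho_0\,dy.
\]
The right-hand side tends to zero as $L\to\infty$, which proves (i).

In case (ii), \eqref{traj} and \eqref{F} give
\[
\int(\kappa-L\rho)_+dx\le\int_0^te^{-G\delta(t-s)}\big(\|\nabla u\|_{L^2}^2+GR\|\nabla u\|_{L^2}\big)ds.
\]
The Cauchy--Schwarz inequality and \eqref{ee} yield \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $T^*<\infty$ and that the lower limit is positive. Then $\rho\ge\delta$ on $\T\times[0,T^*)$ for some $\delta>0$. By Lemma \ref{lag}(i), \eqref{hyp} holds on $[0,T^*)$ for some $L$. Proposition \ref{pr} then bounds $\|\phi\|_{H^2}+\|u\|_{H^1}$ on $[0,T^*)$. This contradicts Lemma \ref{cont}.
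\end{proof}

\begin{remark}\label{rot}
Theorem \ref{th1} remains true if $\rho(\mathbf{b}-fu^\perp)$ is added to the momentum equation, with $f(x)$ and $\mathbf{b}(x,t)$ smooth. The energy is still bounded on bounded time intervals. The right-hand side of \eqref{law} gains a term bounded by $C(1+|u|+|\nabla u|)$, which is integrable in space-time, so Lemma \ref{lag}(i) holds. The right-hand sides of \eqref{Y} and \eqref{Z} gain $C\mathcal{E}$. The new terms are also of lower order in Lemma \ref{cont}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\nu\ge1$. After normalization, $\rho_0$ does not depend on $\nu$, while $u_0$ is proportional to $\nu^{-1}$. By \eqref{G} and \eqref{E0}, $G$ and $E_0$ are proportional to $\nu^{-2}$, and $R$ does not depend on $\nu$. So we can fix $L,M>0$, independent of $\nu$, such that $\kappa\le L\rho$ at $t=0$ and $G+E_0+R+\mathcal{E}(0)\le M$. Define
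\[
A\triangleq\|\Gamma\|_{L^4}(LR+1)+1,\qquad
\delta\triangleq\min\Big\{\frac12\min\rho_0,\ \frac14e^{-(4R^2+1)A}\Big\}.
\]

Suppose that $\rho\ge\delta$ on $[0,T]$ for some $T<T^*$. We claim that $\rho\ge2\delta$ on $[0,T]$ if $\nu\ge\nu_0$, where $\nu_0$ does not depend on $T$.

By \eqref{small}, $\|(\kappa-L\rho)_+\|_{L^1}\le C\nu^{-2}$, so \eqref{hyp} holds for large $\nu$. Proposition \ref{pr} gives $\|\kappa\|_{L^2}+\|u\|_{H^1}\le C$, with $C$ independent of $\nu$ and $T$. Also $\|u\|_{L^2}\le C\nu^{-1}$ by \eqref{ee}. By interpolation,
\[
\|(\kappa-L\rho)_+\|_{L^{4/3}}\le C\nu^{-1},\qquad
\|\Phi\|_{L^\infty}\le\|\nabla\Gamma\|_{L^{4/3}}\|u\|_{L^4}\le C\nu^{-1/2}.
\]
Choose $\nu_0$ so large that both quantities are at most one. Then $\|\kappa_+\|_{L^{4/3}}\le LR+1$. Put $\bar\phi=\int\phi\,dx$. Since $\Gamma\le0$, \eqref{dec} gives
\[
\phi-\bar\phi\ge\Gamma*\kappa_+-1\ge-A.
\]
In particular, $\int(\phi-\bar\phi)_+dx=\int(\phi-\bar\phi)_-dx\le A$. Because $\int\rho\,dx=1$ and $\|\rho\|_{L^2}\le R$, the set $\{\rho\ge\frac12\}$ has measure at least $1/(4R^2)$. Hence $-\log2-\bar\phi\le4R^2A$, and
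\[
\rho\ge\tfrac12e^{-(4R^2+1)A}\ge2\delta,
\]
as claimed.

By continuity, $\rho\ge2\delta$ on $[0,T^*)$. Theorem \ref{th1} gives $T^*=\infty$, and \eqref{concl} gives the upper bound for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Now $G$ is large, and we need an estimate that is uniform in $G$. In this proof $C$ denotes absolute constants. Suppose that $\|\phi\|_{L^\infty}\le\varepsilon_0$ on $[0,T]$, where $\varepsilon_0\le\frac14$ is an absolute constant chosen below. Define
\[
V\triangleq\mathcal{E}_\rho+\|\nabla u\|_{L^2}^2+G\int(1+\rho)|\nabla\phi|^2dx,\qquad
Q\triangleq\|\nabla u\|_{L^2}\|\nabla\phi\|_{L^4}^2.
\]
Then $\|\Delta\phi\|_{L^2}^2\le CV$. From \eqref{Yid} and \eqref{sys} we obtain
\begin{align*}
\frac12\mathcal{E}_\rho'+G\|\Delta\phi\|_{L^2}^2
&\le-G\int\Delta\phi\dv u\,dx+G\|\Delta\phi\|_{L^2}\|\nabla\phi\|_{L^4}^2\\
&\qquad+CGQ+CV^{1/2}\|\nabla u\|_{L^4}^2,\\
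\frac G2\frac{d}{dt}\int|\nabla\phi|^2dx&\le G\int\Delta\phi\dv u\,dx+CGQ,\\
\frac12\frac{d}{dt}\|\nabla u\|_{L^2}^2+\frac12\|\Delta u\|_{L^2}^2
&\le G\int\nabla\rho\cdot\nabla\dv u\,dx\\
&\qquad+C\big(\|\nabla u\|_{L^2}+\|\nabla\phi\|_{L^4}^2\big)\|\nabla u\|_{L^4}^2,\\
\frac G2\frac{d}{dt}\int\rho|\nabla\phi|^2dx&\le-G\int\nabla\rho\cdot\nabla\dv u\,dx+CGQ.
\end{align*}
The four integrals on the right cancel in the sum. By \eqref{GN},
\[
\|\nabla\phi\|_{L^4}^2\le C\min\{\varepsilon_0,\|\nabla\phi\|_{L^2}\}\|\Delta\phi\|_{L^2},\qquad
\|\nabla u\|_{L^4}^2\le C\|\nabla u\|_{L^2}\|\Delta u\|_{L^2}.
\]
Therefore
\begin{align*}
&\frac12V'+G\|\Delta\phi\|_{L^2}^2+\frac12\|\Delta u\|_{L^2}^2\\
&\qquad\le C\varepsilon_0G\|\Delta\phi\|_{L^2}^2
+C\|\nabla u\|_{L^2}V^{1/2}\big(G^{1/2}\|\Delta\phi\|_{L^2}+\|\Delta u\|_{L^2}\big).
\end{align*}
Fix $\varepsilon_0$ with $C\varepsilon_0\le\frac12$. Then $V'\le C\|\nabla u\|_{L^2}^2V$, and \eqref{ee} gives $V\le V(0)e^{CE_0}$.

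The function $\phi(\cdot,t)$ vanishes somewhere, because $\int\rho\,dx=1$. So \eqref{GN} and \eqref{ee} yield
\begin{equation}\label{boot}
\|\phi\|_{L^\infty}^4\le C\|\phi\|_{L^2}^2\|\Delta\phi\|_{L^2}^2\le CG^{-1}E_0V(0)e^{CE_0}.
\end{equation}
Under \eqref{deep}, with $\Lambda_0$ large, the normalized data satisfy $\|\phi(0)\|_{H^2}\le CN\bar\rho^{-1/2}$. Since $G=g\bar\rho/\nu^2$, both $E_0$ and $V(0)$ are bounded in terms of $g,\nu,N$ alone. We can thus choose $\Lambda_0$ so that $\|\phi(0)\|_{L^\infty}\le\varepsilon_0/2$ and the right-hand side of \eqref{boot} is at most $(\varepsilon_0/2)^4$.

By continuity, $\|\phi\|_{L^\infty}\le\varepsilon_0/2$ and $V\le V(0)e^{CE_0}$ on $[0,T^*)$. Lemma \ref{cont} gives $T^*=\infty$. The bounds on the depth follow from $\varepsilon_0\le\frac14$.
\end{proof}

\end{document}
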